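\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathsf p}
\newcommand{\nf}[2]{|#1|_{(#2)}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\iuu}{[(iu)^{\otimes2}]}

\begin{document}
\title{Martingale Expansion in Mixed Normal Limit\\ under Optimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
Yoshida's second-order expansion for a martingale with a mixed normal limit requires a Malliavin differentiability index that grows with the dimension, and it takes the behavior of the torsion term as a hypothesis. We show that index $3$ suffices in every dimension and that index $2$ does not. We then derive the torsion term from bounds on the martingale. For test functions of H\"older order greater than $2$, the resulting expansion needs neither differentiability of the martingale nor any nondegeneracy, and the order $2$ cannot be reached. With index $3$ it holds in weighted total variation. When the limit variables are functionals of a diffusion, the new term is determined by the bracket of the martingale with the driving Wiener process. As an application we expand the discretization error of an It\^o integral sampled at hitting times.

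\medskip
\noindent{\it Keywords and phrases}\quad
Asymptotic expansion, martingale, mixed normal distribution, random symbol, torsion, differentiability index, hitting time.

\section{Introduction}

Two second-order expansions are available for a martingale with a normal limit. That of Mykland \cite{M92,M93} rests on It\^o calculus and applies to twice differentiable test functions. That of Yoshida \cite{Y97} reaches measurable test functions, at the price of smoothness and nondegeneracy in Malliavin's sense. Fukasawa \cite{F26} has recently dispensed with the Malliavin calculus for stochastic volatility models with an independent noise component, and Tudor and Yoshida \cite{TY} have obtained expansions of any order for smooth Wiener functionals. In these results the limit variance is a constant.

In high frequency statistics the limit variance is usually random. The expansion for this case is due to Yoshida \cite{Y13}. It has been applied to power variations \cite{PY}, to pre-averaging \cite{PVY17} and to the Euler scheme \cite{PVY20}. Nualart and Yoshida \cite{NY} gave a counterpart for Skorohod integrals, which was used in \cite{Y23} for anticipative weights. Al\`os and Fukasawa \cite{AF} treated the discretization error on a regular grid by the anticipating It\^o formula. All these works concern variables that are differentiable in Malliavin's sense, even when the test function is smooth. As far as we know, Mykland's theorem has had no general analogue in the mixed normal case.

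The difficulty can be seen from the characteristic function. If $\langle M^n\rangle_1\to C_\infty$, then $e^{iuM^n_1}$ is close to the product of
\[
e^{iuM^n_1+\frac12u^2\langle M^n\rangle_1}\qquad\text{and}\qquad e^{-\frac12u^2C_\infty}.
\]
When $C_\infty$ is random, the two factors are correlated. Their covariance, called the torsion, contributes to the second-order term. Theorems 1 and 2 of \cite{Y13} assume that the rescaled torsion converges, and obtain a negligible error when it also decays in the frequency variable uniformly in $n$. They further require a differentiability index of at least $\check d+3$, where $\check d$ is the dimension of the law being expanded.

The aim of this article is to find how much smoothness the expansion needs, and to obtain the torsion from the martingale itself. Write $\ell$ for the differentiability index and $s$ for the H\"older order of the test functions, with $s=0$ standing for measurable functions.
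\begin{itemize}
\item The main theorem of \cite{Y13} holds with $\ell=3$ in every dimension (Theorem \ref{t1}).
\item The assumptions on the torsion can be replaced by bounds on the derivatives of the limit variables in the direction of the integrand of $M^n$. We then obtain an explicit necessary and sufficient condition for the expansion (Theorem \ref{t2}). For $\ell=0$ and $s>2$, no differentiability of $M^n$ and no nondegeneracy is used. For $\ell=3$, the expansion holds in weighted total variation.
\item The expansion can fail when $s+\ell=2$ (Theorem \ref{t3}). So both of these statements are optimal, and so is the index in Theorem \ref{t1}.
\end{itemize}

The proof uses several known ideas. We interpolate along the time of the martingale, as in \cite{M92,Y13}, and use an anticipating It\^o formula in expectation, as in \cite{AF}. Derivatives of the limit variables along the integrand appear in \cite{NY}. Trading smoothness of the test function against integration by parts is in the spirit of Bally and Caramellino \cite{BC}. The new ingredient is a corrector, in the sense of the perturbed test function method, that leaves at most two effective derivatives for each power of the small parameter (Lemma \ref{l4}).

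Some questions remain. We treat only continuous martingales. For $\ell\ge1$ we keep the nondegeneracy of the terminal variable assumed in \cite{Y13}, and Theorem \ref{t2} also needs a polynomial lower bound on the variance accumulated near time $1$. For $\ell=1,2$ the optimal range $s+\ell>2$ is proved only when the exponent of this bound is at most $2$.

Section 2 introduces the functionals and the conditions, and Section 3 the random symbols. The theorems are stated in Section 4 and proved in Sections 5 and 6. Section 7 reduces the conditions to bounds on brackets when the limit is a functional of a diffusion. Section 8 treats sampling at hitting times.

\section{Functionals}

Let $(\Omega,\F,P)$ be the product of a probability space $(\Omega',\F',P')$ and a Wiener space carrying an $\mathsf r$-dimensional Wiener process $w$ on $[0,1]$. Let $\F_t$ be generated by $\F'$ and by $w$ up to time $t$. We denote by $D$ the Malliavin derivative in $w$, by $\|\cdot\|_{\ell,p}$ the Sobolev norms, and by $\Delta_Y$ the Malliavin determinant of $Y$; see \cite{N}. A family is \emph{bounded in $\D_\ell$} if it is bounded in $\|\cdot\|_{\ell,p}$ for every $p<\infty$. Thus boundedness in $\D_0$ only concerns moments. Square brackets denote contraction of tensors, and the dot product is bilinear also for complex vectors.

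Let $0<r_n\to0$. Following \cite{Y13}, we consider a $d$-dimensional variable
\[
Z_n=M_n+W_n+r_nN_n
\]
together with a $d_1$-dimensional reference variable $F_n$. Here $M_n=M^n_1$ is the terminal value of a square integrable martingale
\[
M^n_t=\int_0^t\theta^n_{t'}\,dw_{t'},\qquad C^n_t=\langle M^n\rangle_t,\qquad C_n=C^n_1 .
\]
Given $\F$-measurable limits $C_\infty\ge0$, $W_\infty$ and $F_\infty$, put
\[
\mathring C_n=\frac{C_n-C_\infty}{r_n},\quad \mathring W_n=\frac{W_n-W_\infty}{r_n},\quad \mathring F_n=\frac{F_n-F_\infty}{r_n},\quad Y_n=(M_n+W_\infty,F_\infty).
\]
Let $\mu_n$ be the law of $(Z_n,F_n)$ on $\R^{\check d}$, $\check d=d+d_1$. Let $\mu_\infty$ be the law of $(W_\infty+C_\infty^{1/2}\zeta,F_\infty)$, where $\zeta$ is standard normal and independent of $\F$. Finitely many $n$ may always be discarded.

For $\ell\ge1$, the first two conditions correspond to [B2]$_\ell$ and [B3] of \cite{Y13}.
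\begin{description}
\item[{[A1]}$_\ell$] $C_\infty$ and $\mathring C_n$ are bounded in $\D_\ell$. The variables $M_n,W_\infty,F_\infty,\mathring W_n,\mathring F_n,N_n$ are bounded in $\D_{\ell+1}$ if $\ell\ge1$, and in $\D_0$ if $\ell=0$.
\item[{[A2]}$_\ell$] ($\ell\ge1$) There are $[0,1]$-valued variables $\psi_n$, bounded in $\D_\ell$, such that $\pi_n:=P[\psi_n\ne1]\to0$ and $1_{\{\psi_n\ne0\}}\Delta_{Y_n}^{-1}$ is bounded in $\D_0$.
\end{description}
For $\ell=0$ we set $\psi_n=1$.

For a twice differentiable real variable $U$, define
\[
U^\sharp_t=\int_0^t\theta^n_{t'}D_{t'}U\,dt',\qquad U^\flat_t=(D_tU)^\sharp_t .
\]
These depend on $n$, but $\theta^n$ is not differentiated in them. We say that processes $V^n$ are $O_\ell(a_n)$ if, for every $p$,
\[
\big\|\sup_t|V^n_t|\big\|_p+\sup_t\|V^n_t\|_{\ell,p}=O(a_n).
\]
\begin{description}
\item[{[A3]}$_\ell$] {\bf(i)} $C_\infty=C^\infty_1$, where $C^\infty_t=\int_0^tK_\tau K_\tau^\top d\tau$ for a progressively measurable $d\times\mathsf k$ matrix process $K$. The set $\mathcal U$ of all components of $W_\infty$, $F_\infty$ and $K_\tau$ $(\tau\in[0,1])$ is bounded in $\D_{2\vee(\ell+1)}$.

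{\bf(ii)} $C^n-C^\infty$ is $O_\ell(r_n)$.

{\bf(iii)} Uniformly in $U\in\mathcal U$, the process $U^\sharp$ is $O_\ell(r_n)$, and $\operatorname{ess\,sup}_t\|U^\flat_t\|_{\ell,p}=O(r_n)$ for every $p$.
\end{description}
Put $\Gamma_t=C^\infty_1-C^\infty_t$. The last condition is used only for $\ell\ge1$.
\begin{description}
\item[{[A4]}$_{\ell,\kappa}$] For every $p$ there is $c_p$ such that, for all $n$ and $t<1$,
\[
\|M^n_1-M^n_t\|_{\ell+1,p}\le c_p(1-t+r_n)^{1/2},\qquad \|\Gamma_t^{-1}\|_p\le c_p(1-t)^{-\kappa}.
\]
\end{description}

\section{Random symbols}

\subsection{Test functions}

Write $y=(z,x)\in\R^d\times\R^{d_1}$, with dual variable $\xi=(u,v)$. For $\gamma\ge0$ let $\nf f0=\sup_y(1+|y|)^{-\gamma}|f(y)|$. For $s=k+a$ with $k\in\mathbb Z_+$ and $a\in(0,1]$, let
\[
\nf fs=\sum_{|\alpha|\le k}\nf{\partial^\alpha f}0+\sum_{|\alpha|=k}\sup_{0<|y'|\le1}|y'|^{-a}\nf{\partial^\alpha f(\cdot+y')-\partial^\alpha f}0 .
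\]
Let $\E^s_\gamma$ be the set of measurable $f$ with $\nf fs\le1$.

Fix a smooth radial function $\chi$ equal to $1$ on $\{|\xi|\le1/2\}$ and to $0$ on $\{|\xi|\ge1\}$. For $\Lambda\in\{1,2,4,\dots\}$ let $S_\Lambda$ be the Fourier multiplier $\chi(\xi/\Lambda)$. Put $f_1=S_1f$ and $f_\Lambda=S_\Lambda f-S_{\Lambda/2}f$ for $\Lambda\ge2$. Let $\B_\Lambda$ be the set of $g$ with $\nf g0<\infty$ whose spectrum lies in $\{\Lambda/4\le|\xi|\le\Lambda\}$, or in the unit ball if $\Lambda=1$.

We use the standard estimates
\begin{equation}\label{bern}
\nf{S_\Lambda f}0\lesssim\nf f0,\qquad\nf{f_\Lambda}0\lesssim\Lambda^{-s}\nf fs,\qquad\nf{\partial^\alpha g}0\lesssim\Lambda^{|\alpha|}\nf g0\quad(g\in\B_\Lambda).
\end{equation}
Moreover, for $\Lambda\ge2$ and any $k$, each $g\in\B_\Lambda$ can be written as
\begin{equation}\label{anti}
g=\sum_{|\alpha|=k}\partial^\alpha g_\alpha,\qquad\nf{g_\alpha}0\lesssim\Lambda^{-k}\nf g0,
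\end{equation}
without enlarging the spectrum. The same facts hold in $z$ or $x$ alone. Each operation involved is a convolution with a rescaled Schwartz kernel. Here and below, the constant in $\lesssim$ does not depend on $n$, on the frequencies, on time or on the test function.

A smooth function $\hat\nu$ on $\R^{\check d}$ defines a linear functional $\nu$ on functions with compact spectrum, through $\nu(e^{i\xi\cdot y})=\hat\nu(\xi)$. We say that $\nu$ has \emph{order $m$} if, for every $\gamma$, $|\nu(g)|\lesssim\Lambda^m\nf g0$ for all $\Lambda$ and $g\in\B_\Lambda$. Then
\[
\nu(f):=\sum_\Lambda\nu(f_\Lambda)
\]
converges uniformly on $\E^s_\gamma$ for $s>m$. If $m<0$, the kernels of $f\mapsto\nu(f_\Lambda)$ are summable in $L^1((1+|y|)^\gamma dy)$, so $\nu$ is integration against a density. For a measure with all moments, this definition of $\nu(f)$ agrees with the integral.

\subsection{Adaptive and anticipative symbols}

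A \emph{random symbol} is a polynomial $Q=\sum_\alpha Q_\alpha(i\xi)^\alpha$ with real random coefficients. It acts by $Q(\partial)g(Y)=\sum_\alpha Q_\alpha\,(\partial^\alpha g)(Y)$. Put
\[
G=W_\infty[iu]+F_\infty[iv],\qquad\Theta=G+\tfrac12C_\infty\iuu,\qquad L_n=(\mathring W_n+N_n)[iu]+\mathring F_n[iv].
\]
Then $\hat\mu_\infty=E[e^\Theta]$. The adaptive symbol is
\[
\us_n=\tfrac12\mathring C_n\iuu+L_n .
\]
The torsion, denoted by $\Phi^{2,0}_n$ in \cite{Y13}, is
\[
T_n(\xi)=E\Big[\psi_n\Big(e^{i\xi\cdot Y_n-\frac12r_n\mathring C_n\iuu}-e^\Theta\Big)\Big].
\]

Under [A3]$_\ell$, let $h_t=(\theta^n_t)^\top iu$ and $k_t=K_t^\top iu$. When $\sharp$ or $\flat$ is applied to a symbol, the new index is contracted with $iu$. Thus $Q^\sharp_t=\int_0^th_{t'}\cdot D_{t'}Q\,dt'$ and $Q^\flat_t=(D_tQ)^\sharp_t$. We define two anticipative symbols,
\[
\os_n=r_n^{-1}\Theta^\sharp_1,\qquad\tilde\sigma_{n,t}=r_n^{-1}h_t\cdot\Big(G^\flat_t+\int_t^1(k_\tau)^\flat_t\,k_\tau\,d\tau\Big).
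\]
Extend the probability space by a $\mathsf k$-dimensional Wiener process $B$ independent of $\F$, with $D$ still acting only on $w$. The process
\[
Y^n_t=\Big(M^n_t+\int_t^1K_\tau\,dB_\tau+W_\infty,\ F_\infty\Big)
\]
connects $Y^n_0$, whose law is $\mu_\infty$, with $Y^n_1=Y_n$. Finally, let
\begin{equation}\label{Phi}
\Phi_n(\xi)=E\big[e^{i\xi\cdot Y_n}(\us_n+\os_n)\big]-\int_0^1E\big[e^{i\xi\cdot Y^n_t}\,\tilde\sigma_{n,t}\big]dt .
\end{equation}

\section{Asymptotic expansion formula}

The first theorem involves only terminal variables, so the filtration plays no role in it.

\begin{theorem}\label{t1}
Let $q\in(1/3,1/2)$. Suppose that {\rm[A1]}$_3$ and {\rm[A2]}$_3$ hold, with $|C_n-C_\infty|\le r_n^{2q}$ on $\{\psi_n\ne0\}$. Suppose that $(Y_n,\us_n)$ converges in law to $(Y_\infty,\us)$, where $Y_\infty$ has law $\mu_\infty$. Then $\mu_\infty$ has a density $p_0$, and $E[e^{i\xi\cdot Y_\infty}\us]$ is the Fourier transform of a function $\underline p$ that is integrable against all polynomials.

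Let $\overline p$ be any function integrable against all polynomials, let $\overline\Phi$ be its Fourier transform, and put
\[
\epsilon(k,n)=\max_{|\alpha|\le k}\int_{|\xi|\le r_n^{-q}}\big|\partial^\alpha(T_n-r_n\overline\Phi)\big|\,d\xi .
\]
Then, for every $\gamma\ge0$ and $p>1$,
\[
\sup_{f\in\E^0_\gamma}\Big|\mu_n(f)-\int f\,\{p_0+r_n(\underline p+\overline p)\}\,dy\Big|\lesssim\pi_n^{1/p}+\epsilon([\gamma+\check d]+1,n)+o(r_n).
\]
\end{theorem}

\begin{remark}
Take $\psi_n=\psi(\xi_n)$ and $2q=1-a$ in the notation of \cite{Y13}, and let $\overline p$ be the anticipative term given there. We recover the bound of Theorem 1(a) of \cite{Y13}, with index $3$ in place of $\ell_0\vee(\check d+3)$. The smoothness condition [B4](i) on the adaptive symbol is not needed.
\end{remark}

The second theorem makes no assumption on $T_n$.

\begin{theorem}\label{t2}
Let $\ell\in\mathbb Z_+$, and suppose that {\rm[A1]}$_\ell$ and {\rm[A3]}$_\ell$ hold. If $\ell=0$, put $m=2$. If $\ell\ge1$, suppose also {\rm[A2]}$_\ell$ with $\pi_n=O(r_n^{1+\varepsilon_0})$ for some $\varepsilon_0>0$, and {\rm[A4]}$_{\ell,\kappa}$ for some $\kappa\in[2,\infty)$; put $m=3-2/\kappa$. Let $\gamma\ge0$, and let $s\ge0$ satisfy $s+\ell>m$.
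\begin{description}
\item[(a)] $\sup_{f\in\E^s_\gamma}|\mu_n(f)-\mu_\infty(f)|=O(r_n)$.
\item[(b)] If $\Phi_n(\xi)$ converges for every $\xi$, then the limit is the Fourier transform of a functional $\nu$ of order less than $s$, and
\begin{equation}\label{main}
\sup_{f\in\E^s_\gamma}\big|\mu_n(f)-\mu_\infty(f)-r_n\nu(f)\big|=o(r_n).
\end{equation}
For $s=0$, both $\mu_\infty$ and $\nu$ have densities.
\item[(c)] Conversely, if \eqref{main} holds for some linear functional $\nu$, then $\Phi_n$ converges pointwise. In any case, every subsequence has a further subsequence along which $\Phi_n$ converges pointwise.
\end{description}
\end{theorem}

Three cases deserve mention. For $\ell=0$ and $s>2$, only the limit variables are differentiated, and $C_\infty$ and $F_\infty$ may be degenerate. For $\ell=3$, the expansion holds for measurable functions whatever the finite exponent $\kappa$. For $\kappa=2$, it holds in the whole range $s+\ell>2$.

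Malliavin nondegeneracy is assumed only at time $1$. By comparison, Theorems 3 and 4 of \cite{Y13}, which evaluate the torsion for double stochastic integrals, assume it on a time interval. They also use index $\check d+8$ and a variance bound with $\kappa$ arbitrarily close to $1$. Their conditions on the time grid are of a different kind, and we do not claim to contain them.

\begin{theorem}\label{t3}
For each $\ell\in\{0,1,2\}$ there is a model with $d=d_1=1$ that satisfies the conditions of Theorem \ref{t2} with $m=2$ and $\Phi_n\to0$, and for which
\[
\liminf_{n\to\infty}\ r_n^{-1}\sup_{f\in\E^s_0}|\mu_n(f)-\mu_\infty(f)|
\]
is positive for $s=2-\ell$ and infinite for $0\le s<2-\ell$. For $\ell=2$, the model also shows that Theorem \ref{t1} is false with index $2$.
\end{theorem}

\begin{remark}
Condition [A3](iii) cannot be omitted. Take $\theta^n_t=\sqrt2\cos2\pi nt$, $r_n=1/n$, $Z_n=M_n$ and $F_n=F_\infty=\int_0^1\phi\,dw$ with $\phi\in L^2([0,1])$. The other conditions for $\ell=0$ hold. However, $E[M_nF_\infty]=(F_\infty)^\sharp_1$ can be any square summable sequence, while this moment vanishes under $\mu_\infty$.
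\end{remark}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We write $r=r_n$. In Theorem \ref{t1} we have $(\ell,s)=(3,0)$. In Theorem \ref{t2} we fix any $q$ with $1/(s+\ell)<q<1/2$. Let $\Lambda_n$ be the largest power of $2$ not exceeding $r^{-q}$. Then
\begin{equation}\label{small}
r\Lambda^2\le r^{1-2q}\to0\qquad(\Lambda\le\Lambda_n).
\end{equation}
A symbol is of \emph{type $j$} if its degree is at most $2j$ and its coefficients are $O(r^j)$ in every norm $\|\cdot\|_{\ell,p}$. By \eqref{bern}, applying such a symbol to $g\in\B_\Lambda$ costs a factor $(r\Lambda^2)^j$. This is at most $r\Lambda^2$ when $j\ge1$ and $\Lambda\le\Lambda_n$.

\subsection{Decomposition in frequency}

\begin{lemma}\label{l1}
Let $\nu_n$ be functionals with smooth Fourier transforms, and let $a<s$. Suppose that, for every $\gamma$,
\[
|\nu_n(g)|\lesssim(\Lambda^a+\delta_n)\nf g0\qquad(g\in\B_\Lambda,\ \Lambda\le\Lambda_n),
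\]
where $\delta_n\log\Lambda_n\to0$. Then $\nu_n(S_{\Lambda_n}f)$ is bounded uniformly in $n$ and $f\in\E^s_\gamma$, and every subsequence of $\hat\nu_n$ has a pointwise convergent subsequence. If $\hat\nu_n\to\hat\nu$ pointwise, then $\nu$ has order $a$ and
\[
\sup_{f\in\E^s_\gamma}|\nu_n(S_{\Lambda_n}f)-\nu(f)|\to0 .
\]
\end{lemma}

\begin{proof}
The first claim follows by summing over $\Lambda$ and using \eqref{bern}. Applying the hypothesis to the blocks of $y^\alpha e^{i\xi\cdot y}$ shows that each $\partial^\alpha\hat\nu_n$ is locally bounded, uniformly in $n$. The Arzel\`a--Ascoli theorem gives the second claim. It also shows that pointwise convergence implies locally uniform convergence of all derivatives.

In that case, for fixed $\Lambda_0$, the kernel of $f\mapsto\nu_n(S_{\Lambda_0}f)$ converges in the Schwartz space. Hence $\nu_n(S_{\Lambda_0}f)\to\nu(S_{\Lambda_0}f)$ uniformly on $\E^0_\gamma$, and the assumed bound passes to $\nu$. The blocks with $\Lambda>\Lambda_0$ contribute $O(\Lambda_0^{a-s}+\delta_n\log\Lambda_n)$. Let $n\to\infty$ and then $\Lambda_0\to\infty$.
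\end{proof}

We use the localized integration-by-parts formula; see \cite[Section 2.1]{N} and \cite{Y97}. If $Y$ is bounded in $\D_{\ell+1}$, $\psi$ in $\D_\ell$ and $1_{\{\psi\ne0\}}\Delta_Y^{-1}$ in $\D_0$, it gives
\begin{equation}\label{ibp}
|E[\psi H\,\partial^\alpha g(Y)]|\lesssim\|H\|_{\ell,3/2}\nf g0\qquad(|\alpha|\le\ell).
\end{equation}

\begin{lemma}\label{l2}
Let $\ell\ge1$, assume {\rm[A1]}$_\ell$ and {\rm[A2]}$_\ell$, and let $g\in\B_\Lambda$.
\begin{description}
\item[(a)] Suppose $\|Y'-Y_n\|_{\ell+1,p}\lesssim\delta\le1$ for every $p$. There is $\psi'$, not depending on $g$, such that $0\le\psi'\le\psi_n$, $P[\psi'\ne\psi_n]\lesssim\delta^N$ for every $N$, and
\[
|E[\psi'Hg(Y')]|\lesssim\Lambda^{-\ell}\|H\|_{\ell,3/2}\nf g0 .
\]
If $Y'=Y_n$, then $\psi'=\psi_n$.
\item[(b)] Let $Z'$ be bounded in $\D_\ell$. If $|u|\le\lambda$ on the spectrum of $g$, with $\lambda\ge1$, then
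\[
|E[\psi_nHg(Z',F_\infty)]|\lesssim(\lambda/\Lambda)^\ell\|H\|_{\ell,3/2}\nf g0 .
\]
\end{description}
\end{lemma}

\begin{proof}
(a) Take a smooth $[0,1]$-valued $\psi$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Put
\[
\psi'=\psi_n\,\psi\big(2(\Delta_{Y'}-\Delta_{Y_n})/\Delta_{Y_n}\big).
\]
We have $\|\Delta_{Y'}-\Delta_{Y_n}\|_{\ell,p}\lesssim\delta$, and the derivatives of $\psi_n$ vanish a.s.\ on $\{\psi_n=0\}$. So $\psi'$ is bounded in $\D_\ell$, and Markov's inequality gives the bound on $P[\psi'\ne\psi_n]$. On $\{\psi'\ne0\}$ we have $\Delta_{Y'}\ge\Delta_{Y_n}/2$. Now use \eqref{anti} and \eqref{ibp}.

(b) The claim is trivial if $\lambda\ge\Lambda/8$. Otherwise $|v|\ge\Lambda/8$ on the spectrum, and \eqref{anti} holds with $\ell$ derivatives in $x$ only. Let $\Sigma$ be the Malliavin covariance matrix of $F_\infty$. By Fischer's inequality $\Delta_{Y_n}\le\Delta_{M_n+W_\infty}\det\Sigma$, so $1_{\{\psi_n\ne0\}}\Sigma^{-1}$ is bounded in $\D_0$. For smooth $\varphi$ and $Y'=(Z',F_\infty)$,
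\[
(\partial_x\varphi)(Y')=\Sigma^{-1}\big\langle DF_\infty,\ D(\varphi(Y'))-(\partial_z\varphi)(Y')DZ'\big\rangle .
\]
Thus one integration by parts removes an $x$-derivative, and at worst puts a $z$-derivative in its place. The latter costs a factor $\lambda$. Repeat $\ell$ times.
\end{proof}

Suppose that $Y_n$ converges in law to $\mu_\infty$. Letting $n\to\infty$ in Lemma \ref{l2}(a), with $Y'=Y_n$ and $H=1$, shows that $\mu_\infty$ has order $-\ell$. The same lemma with $Y'=(Z_n,F_n)$ and $\delta=r$ shows that the measures $E[\psi';(Z_n,F_n)\in\cdot\,]$ have order $-\ell$, uniformly in $n$. Both facts are trivial for $\ell=0$. Therefore, for $f\in\E^s_\gamma$ and every $p>1$,
\begin{equation}\label{tail}
|\mu_n(f-S_{\Lambda_n}f)|+|\mu_\infty(f-S_{\Lambda_n}f)|\lesssim r^{q(s+\ell)}+r^2+\pi_n^{1/p}=o(r)+\pi_n^{1/p}.
\end{equation}

We also record a consequence of Taylor's formula. For $g\in\B_\Lambda$ with $\Lambda\le\Lambda_n$,
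\begin{equation}\label{taylor}
g(Z_n,F_n)=\sum_{j<J}\frac1{j!}(rL_n)^j(\partial)g(Y_n)+O\big((r\Lambda)^J\big)\nf g0
\end{equation}
in $L^1$. The $j$th symbol is of type $j$, and the remainder is $O(r^2)\nf g0$ for large $J$.

\begin{proof}[Proof of Theorem \ref{t1}]
We have
\begin{equation}\label{dec}
\hat\mu_n-\hat\mu_\infty=r\hat\nu_n+T_n+E\big[(1-\psi_n)(e^{i\xi\cdot(Z_n,F_n)}-e^\Theta)\big],
\end{equation}
where
\[
\hat\nu_n(\xi)=r^{-1}E\Big[\psi_ne^{i\xi\cdot Y_n}\Big(e^{rL_n}-e^{-\frac12r\mathring C_n\iuu}\Big)\Big].
\]
Let $g\in\B_\Lambda$ with $\Lambda\le\Lambda_n$. On $\{\psi_n\ne0\}$ we have $r|\mathring C_n|\Lambda^2\le1$. So the power series of $\exp(-\frac12r\mathring C_n[\partial_z^{\otimes2}])g$ converges in $\nf\cdot0$, and its tail after $J$ terms is $O((r|\mathring C_n|\Lambda^2)^J)\nf g0$.

By this, \eqref{small} and \eqref{taylor}, $r\nu_n(g)$ is a finite sum of terms $E[\psi_nQ(\partial)g(Y_n)]$ with $Q$ of positive type, up to $O(r^2)\nf g0$. Lemma \ref{l2}(a) gives $|\nu_n(g)|\lesssim(\Lambda^{-1}+r)\nf g0$. For fixed $\xi$,
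\[
\hat\nu_n(\xi)=E[\psi_ne^{i\xi\cdot Y_n}\us_n]+O(r)\to E[e^{i\xi\cdot Y_\infty}\us].
\]
By Lemma \ref{l1}, the limit has order $-1$. It therefore has a density $\underline p$, and $\nu_n(S_{\Lambda_n}f)\to\int f\underline p\,dy$ uniformly on $\E^0_\gamma$. The measure $\mu_\infty$ has order $-3$, so it also has a density.

Apply the functionals in \eqref{dec} to $S_{\Lambda_n}f$. The last one contributes $O(\pi_n^{1/p})$. The inverse Fourier transform of $\chi(\xi/\Lambda_n)(T_n-r\overline\Phi)$ is $O(\epsilon(k,n)(1+|y|)^{-k})$, and we take $k=[\gamma+\check d]+1$. Finally, $S_{\Lambda_n}\overline p\to\overline p$ in $L^1((1+|y|)^\gamma dy)$. Together with \eqref{tail}, this proves the theorem.
\end{proof}

\subsection{The corrected interpolation}

From now on we assume the conditions of Theorem \ref{t2}. The next lemma measures the smoothing produced by $B$. It does not require $\Gamma_t$ to be invertible. Put $\bar\Gamma_t=\Gamma_t+\Lambda^{-2}I$.

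\begin{lemma}\label{l3}
Let $g\in\B_\Lambda$, and let $x_1,\dots,x_k$ be $\F$-measurable vectors in $\R^d$. Suppose that, given $\F$, $H$ is a polynomial of bounded degree in Wiener integrals of $B$. Then
\[
\Big|E\big[H\,(x_1\cdot\partial_z)\cdots(x_k\cdot\partial_z)g(Y^n_t)\,\big|\,\F\big]\Big|\le\Upsilon_n\,E[H^2|\F]^{1/2}\,\nf g0\prod_{j=1}^k|\bar\Gamma_t^{-1/2}x_j|,
\]
where $\Upsilon_n$ is bounded in $\D_0$ and does not depend on $t$ or $\Lambda$.
\end{lemma}

\begin{proof}
Applying the multiplier $e^{|u|^2/(2\Lambda^2)}$ to $g$ gives a function $\tilde g$ with $\nf{\tilde g}0\lesssim\nf g0$. Then $g(z,x)=E\tilde g(z+\Lambda^{-1}\zeta,x)$ for an independent standard normal vector $\zeta$.

Condition on $\F$. Shifting $(B,\zeta)$ along the Cameron--Martin vector
\[
\big(1_{\{\tau>t\}}K_\tau^\top\bar\Gamma_t^{-1}x_j,\ \Lambda^{-1}\bar\Gamma_t^{-1}x_j\big)
\]
shifts $\int_t^1K\,dB+\Lambda^{-1}\zeta$ by $x_j$. The norm of this vector is $|\bar\Gamma_t^{-1/2}x_j|$. Integrate by parts $k$ times. On polynomials of bounded degree, the adjoint of the derivative along a unit vector is bounded in $L^2$. The Schwarz inequality gives the claim, with $\Upsilon_n$ a multiple of $(1+\sup_t|M^n_t|+|W_\infty|+|F_\infty|+|C_\infty|)^\gamma$.
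\end{proof}

Define the symbols
\begin{align*}
\beta_t&=\tfrac12(C^n_t-C^\infty_t)\iuu+G^\sharp_t+\int_t^1(k_\tau)^\sharp_t\cdot dB_\tau,\\
\rho_t&=k_t\cdot(k_t)^\sharp_t-h_t\cdot\Big(G^\flat_t+\int_t^1(k_\tau)^\flat_t\,dB_\tau\Big),\qquad\qquad\varpi_t=\tfrac12(k_t)^\sharp_t\cdot(k_t)^\sharp_t,\\
\eta_t&=\tfrac12(h_t\cdot h_t-k_t\cdot k_t)+h_t\cdot\Big(D_tG+\int_t^1D_tk_\tau\,dB_\tau\Big).
\end{align*}
By [A3]$_\ell$, uniformly for a.e.\ $t$, the corrector $\beta_t$ is of type $1$ and $\varpi_t$ is of type $2$. The symbol $\rho_t$ is a sum of symbols of type $1$, each multiplied by a component of $k_t$ or $h_t$. Note that $\beta_0=0$. Let $\p_J(b)=\sum_{j=0}^J(-b)^j/j!$ and $\p_{-1}=0$.

\begin{lemma}\label{l4}
Let $J\ge1$ and $t_0\in[0,1]$, and let $\Xi$ be $\F_{t_0}$-measurable with all moments. Then
\begin{multline}\label{key}
E\big[\Xi e^{i\xi\cdot Y^n_1}\p_J(\beta_1)\big]-E\big[\Xi e^{i\xi\cdot Y^n_{t_0}}\p_J(\beta_{t_0})\big]\\
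=\int_{t_0}^1E\Big[\Xi e^{i\xi\cdot Y^n_t}\Big\{\p_{J-1}(\beta_t)\rho_t-\p_{J-2}(\beta_t)\varpi_t+\frac{(-\beta_t)^J}{J!}\eta_t\Big\}\Big]dt .
\end{multline}
\end{lemma}

\begin{proof}
Fix $n$. After $B$ is integrated out, the Schwarz inequality shows that both sides are continuous in $\theta^n\in L^p(\Omega;L^2([0,1]))$ for large $p$. We may therefore assume that $\theta^n$ is an adapted step process with smooth bounded values.

Let $e_t=\Xi e^{iu\cdot M^n_t}$, so that $de_t=e_th_t\cdot dw_t+\frac12e_th_t\cdot h_t\,dt$ for $t\ge t_0$. Let $V_t=V_{t_0}+\int_{t_0}^t\dot V_{t'}dt'$ be absolutely continuous with values in $\D^{1,p}$ for some $p>1$. We have
\[
e_1V_1-e_{t_0}V_{t_0}=(e_1-e_{t_0})V_{t_0}+\int_{t_0}^1(e_1-e_t)\dot V_t\,dt+\int_{t_0}^1e_t\dot V_t\,dt .
\]
The duality between $D$ and the It\^o integral, with Fubini's theorem, gives
\begin{equation}\label{ito}
E[e_1V_1]-E[e_{t_0}V_{t_0}]=\int_{t_0}^1E\big[e_t\big(\dot V_t+\tfrac12h_t\cdot h_t\,V_t+h_t\cdot D_tV_t\big)\big]dt,
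\end{equation}
where $D_tV_t=D_tV_{t_0}+\int_{t_0}^tD_t\dot V_{t'}dt'$.

Let $a$ be a formal variable, and put $l_{\tau,t}=k_\tau+a(k_\tau)^\sharp_t$. As power series in $a$,
\[
E\big[e^{i\xi\cdot Y^n_t+a\beta_t}\,\big|\,\F\big]=e^{iu\cdot M^n_t}e^{\mathcal L_t},
\]
where
\[
\mathcal L_t=G+aG^\sharp_t+\frac a2\int_0^t(h\cdot h-k\cdot k)\,dt'+\frac12\int_t^1l_{\tau,t}\cdot l_{\tau,t}\,d\tau .
\]
Since $D_th_{t'}=0$ and $D_tk_{t'}=0$ for $t'<t$,
\begin{align*}
\dot{\mathcal L}_t&=a\,h_t\cdot\Big(D_tG+\int_t^1D_tk_\tau\,l_{\tau,t}\,d\tau\Big)+\frac a2(h_t\cdot h_t-k_t\cdot k_t)-\frac12l_{t,t}\cdot l_{t,t},\\
D_t\mathcal L_t&=D_tG+aG^\flat_t+\int_t^1\big(D_tk_\tau+a(k_\tau)^\flat_t\big)l_{\tau,t}\,d\tau .
\end{align*}
Under the weight $e^{i\xi\cdot Y^n_t+a\beta_t}$, Gaussian integration by parts allows us to replace $l_{\tau,t}\,d\tau$ by $dB_\tau$ in these two formulas. After this replacement,
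\[
\dot{\mathcal L}_t+\tfrac12h_t\cdot h_t+h_t\cdot D_t\mathcal L_t\quad\text{becomes}\quad(1+a)\eta_t-a\rho_t-a^2\varpi_t .
\]
Apply \eqref{ito} to the coefficient of $a^j$ in $e^{\mathcal L_t}$, multiply by $(-1)^j$, and sum over $j\le J$. The terms containing $\eta_t$ telescope, and we obtain \eqref{key}.
\end{proof}

By Fourier inversion and a cutoff, \eqref{key} remains true when $e^{i\xi\cdot y}$ is replaced by any $g\in\B_\Lambda$ and the symbols act as differential operators.

\begin{lemma}\label{l5}
For every $\xi$, we have $r^{-1}(\hat\mu_n(\xi)-\hat\mu_\infty(\xi))=\Phi_n(\xi)+O(r)$.
\end{lemma}

\begin{proof}
Given $\F$, the $L^p$-norms of the coefficients of $\beta_t$ are bounded, uniformly in $t$, by a variable that is $O(r)$ in $\D_0$. The conditional norms of the coefficients of $\eta_t$ have a time integral that is bounded in $\D_0$. Hence \eqref{key} with $J=2$, $t_0=0$ and $\Xi=1$ gives
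\[
\hat\mu_n-\hat\mu_\infty=E\big[e^{i\xi\cdot Y_n}(rL_n+\beta_1)\big]+\int_0^1E\big[e^{i\xi\cdot Y^n_t}\rho_t\big]dt+O(r^2).
\]
Here $rL_n+\beta_1=r\us_n+G^\sharp_1$. By Gaussian integration by parts, the second part of $\rho_t$ may be replaced by $-r\tilde\sigma_{n,t}$.

The first part, $\Xi=k_t\cdot(k_t)^\sharp_t$, is $\F_t$-measurable and $O(r)$. So \eqref{key} with $J=1$ and $t_0=t$ shows that $E[\Xi(e^{i\xi\cdot Y_n}-e^{i\xi\cdot Y^n_t})]=O(r^2)$. It remains to note that $G^\sharp_1+\int_0^1k_t\cdot(k_t)^\sharp_t\,dt=\Theta^\sharp_1$.
\end{proof}

In particular, $Y_n$ converges in law to $\mu_\infty$, and \eqref{tail} is available.

\subsection{Estimates of error bounds}

\begin{lemma}\label{l6}
There is $\varepsilon_1>0$ such that, for every $m'>m$,
\[
|\mu_n(g)-\mu_\infty(g)|\lesssim\big(r\Lambda^{m'-\ell}+r^{1+\varepsilon_1}\big)\nf g0\qquad(g\in\B_\Lambda,\ \Lambda\le\Lambda_n).
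\]
\end{lemma}

\begin{proof}
Let $\nf g0=1$. Use \eqref{taylor}, and \eqref{key} with $t_0=0$ and $\Xi=1$. By the bounds at the start of the proof of Lemma \ref{l5}, the term containing $\eta_t$ is $O(\Lambda^2(r\Lambda^2)^J)$. By \eqref{small}, this is $O(r^2)$ for large $J$.

The terms at time $1$ have the form $E[Q(\partial)g(Y_n)]$ with $Q$ of positive type. Inserting $\psi_n$ costs $O(\pi_n^{1/p})=O(r^{1+\varepsilon_1})$ for $p$ close to $1$. Lemma \ref{l2}(a), or a direct bound if $\ell=0$, then gives $O(r\Lambda^{2-\ell})$.

It remains to estimate $I(1,g)$, where for an $\F$-measurable weight $H$
\[
I(H,g)=\int_0^1E\big[H\,Q_t(\partial)g(Y^n_t)\big]dt,\qquad Q_t=\p_{J-1}(\beta_t)\rho_t-\p_{J-2}(\beta_t)\varpi_t .
\]
The symbol $Q_t$ is a finite sum of symbols of positive type, each multiplied by $1$ or by a component of $k_t$ or $h_t$.

\smallskip
\noindent\emph{Step 1: an estimate without differentiability.}
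Since $\frac d{dt}\log\det\bar\Gamma_t=-|\bar\Gamma_t^{-1/2}K_t|^2$,
\[
\int_0^1|\bar\Gamma_t^{-1/2}K_t|^2dt=\log\det(I+\Lambda^2C_\infty).
\]
Put $A=1+2\Lambda^2\sup_t|C^n_t-C^\infty_t|$, which is bounded in $\D_0$ by \eqref{small}. We have $C^n_1-C^n_t+\Lambda^{-2}I\le A\bar\Gamma_t$. The same computation then gives
\[
\int_0^1|\bar\Gamma_t^{-1/2}\theta^n_t|^2dt\le A\log\det(I+\Lambda^2C_n).
\]
Apply Lemma \ref{l3} to the factor $k_t$ or $h_t$, then the Schwarz inequality in $t$ and H\"older's inequality. For every $p>1$ we obtain
\begin{equation}\label{step1}
|I(H,g)|\lesssim r\Lambda^2\sqrt{\log2\Lambda}\ \|H\|_p .
\end{equation}
This proves the lemma for $\ell=0$, and also for $\Lambda=1$.

Let $\ell\ge1$ and $\Lambda\ge2$. By \eqref{step1} and \eqref{small}, $I(1-\psi_n,g)=O(r^{1+\varepsilon_1})$. To estimate $I(\psi_n,g)$, decompose $g$ dyadically in $u$. This gives $O(\log\Lambda)$ pieces of bounded norm. On the spectrum of each piece, $\lambda/4\le|u|\le\lambda$ with $2\le\lambda\le2\Lambda$, or $|u|\le\lambda=1$. We denote one such piece by $g$ again, and fix a small $\varepsilon>0$.

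For $t>t_0$, the Clark--Ocone formula gives $\theta^n_t=E[D_t(M^n_1-M^n_{t_0})|\F_t]$. Conditional expectation contracts the norm $\|\cdot\|_{\ell,2}$. So [A4]$_{\ell,\kappa}$ and the Schwarz inequality yield
\begin{equation}\label{window}
\int_{1-\delta}^1\big(\|K_t\|_{\ell,2}+\|\theta^n_t\|_{\ell,2}\big)dt\lesssim\delta\qquad(r\le\delta\le1).
\end{equation}

\noindent\emph{Step 2: the case $\lambda\le\Lambda^\varepsilon$.}
The factor $k_t$ or $h_t$ costs one $z$-derivative, hence a factor $\lambda$. Lemma \ref{l2}(b) and \eqref{window} with $\delta=1$ give
\[
|I(\psi_n,g)|\lesssim r\Lambda^2\lambda(\lambda/\Lambda)^\ell\le r\Lambda^{2-\ell+(\ell+1)\varepsilon}.
\]

\noindent\emph{Step 3: the case $\lambda>\Lambda^\varepsilon$.}
Put $\delta=(\Lambda^{\varepsilon/2}/\lambda)^{2/\kappa}$. Since $\kappa\ge2$, we have $r\le(2\Lambda)^{-1}\le\delta\le\Lambda^{-\varepsilon/\kappa}$.

For $t\le1-\delta$ we have $\bar\Gamma_t^{-1}\le\Gamma_{1-\delta}^{-1}$, and $\|\Gamma_{1-\delta}^{-1}\|_p\lesssim\lambda^2\Lambda^{-\varepsilon}$. Use \eqref{anti} in $z$ with $N$ derivatives, and apply Lemma \ref{l3} to these derivatives. Each of them gains a factor $\Lambda^{-\varepsilon/2}$. So these times contribute $O(r\Lambda^{3-N\varepsilon/2})$, which is $O(r\Lambda^{-\ell})$ for large $N$.

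For $t>1-\delta$, conditions [A3](i) and [A4] give $\|Y^n_t-Y_n\|_{\ell+1,p}\lesssim\delta^{1/2}$. Apply Lemma \ref{l2}(a) with $Y'=Y^n_t$. The probability $P[\psi'\ne\psi_n]$ is smaller than any negative power of $\Lambda$, up to a constant. By \eqref{window}, these times contribute at most a constant times
\[
r\Lambda^2(1+\lambda\delta)\Lambda^{-\ell}\lesssim r\Lambda^{3-2/\kappa+\varepsilon-\ell}.
\]
Sum over the pieces, with $\varepsilon$ small enough in terms of $m'-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $m'\in(m,s+\ell)$. By Lemma \ref{l6}, the functionals $\nu_n=r^{-1}(\mu_n-\mu_\infty)$ satisfy the hypothesis of Lemma \ref{l1} with $a=m'-\ell<s$. By Lemma \ref{l5}, $\hat\nu_n-\Phi_n\to0$ pointwise. The right-hand side of \eqref{tail} is $o(r)$ for $p$ close to $1$. This gives (a), (b) and the last assertion of (c). For the first assertion of (c), apply \eqref{main} to multiples of $\cos\xi\cdot y$ and $\sin\xi\cdot y$.
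\end{proof}

\section{Optimality of the indices}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mathsf r=2$, $r=1/n$ and $\lambda=n^{1/4}$. Put $\tilde w_t=\int_0^t(-1)^{[nt']}dw^1_{t'}$, which is a Wiener process for each $n$. Take $W_n=W_\infty=N_n=0$, $F_n=F_\infty=w^2_1$, $K\equiv1$ and
\[
M^n_t=\tilde w_t+r\lambda^{1-\ell}e^{-\lambda^2(1-t)/2}\sin(\lambda\tilde w_t).
\]
Then $dM^n_t=(1+r\lambda^{-\ell}b_t)\,d\tilde w_t$, where $b_t=\lambda^2e^{-\lambda^2(1-t)/2}\cos(\lambda\tilde w_t)$. Each Malliavin derivative costs a factor $\lambda$, and $\int_0^1\lambda^2e^{-\lambda^2(1-t)/2}dt\le2$. Hence
\[
C^n_t-t=\int_0^t\big(2r\lambda^{-\ell}b_{t'}+r^2\lambda^{-2\ell}b_{t'}^2\big)dt'
\]
is $O_\ell(r)$. Moreover $\|M^n_t-\tilde w_t\|_{\ell+1,p}\lesssim r\lambda^2=r^{1/2}$, and
\[
\Delta_{Y_n}=\big(1+r\lambda^{2-\ell}\cos(\lambda\tilde w_1)\big)^2\ge\tfrac14
\]
for large $n$. All the processes $U^\sharp$ and $U^\flat$ vanish. Thus the conditions of Theorem \ref{t2} hold with $\psi_n=1$ and $\kappa=2$.

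For fixed $u$,
\[
r^{-1}\big(Ee^{iuM_n}-e^{-u^2/2}\big)=iu\lambda^{1-\ell}E\big[e^{iu\tilde w_1}\sin(\lambda\tilde w_1)\big]+O(r\lambda^2)\to0 .
\]
Since $F_\infty$ is independent of $M_n$, Lemma \ref{l5} gives $\Phi_n\to0$.

On the other hand, the functions $f_n(z,x)=\lambda^{-s}\cos\lambda z$ have bounded norm $\nf{f_n}s$. By Taylor's formula,
\[
\mu_n(f_n)-\mu_\infty(f_n)=-r\lambda^{2-\ell-s}\big\{E[\sin^2(\lambda\tilde w_1)]+O(r\lambda^2)\big\}=-r\lambda^{2-\ell-s}\big\{\tfrac12+o(1)\big\}.
\]
This proves the first assertion.

For $\ell=2$ we have $|\mathring C_n|\lesssim\lambda^{-2}$, so $\us_n\to0$. Also $T_n=0$, because $C_\infty=1$ and $\exp(iuM^n_t+\frac12u^2C^n_t)$ is a bounded martingale independent of $F_\infty$. Theorem \ref{t1} with index $2$ and $\overline p=0$ would give an error $o(r)$ on $\E^0_0$, contrary to the last display.
\end{proof}

In this model $\langle M^n,w\rangle\to0$. So $M^n$ converges stably to a Wiener process independent of $\F$ by \cite{J}, as is required in \cite{Y13}.

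\section{Functionals of a diffusion process}

Let $X$ solve $dX_t=V_0(X_t)dt+V(X_t)dw_t$. We assume that $X_0$ is $\F_0$-measurable with all moments, and that the coefficients are smooth with bounded derivatives of positive order. Suppose that
\[
K_t=\mathsf K(X_t),\qquad(W_\infty,F_\infty)=\mathsf f_0(X_1)+\int_0^1\mathsf f_1(X_t)\,dt,
\]
where $\mathsf K,\mathsf f_0,\mathsf f_1$ are smooth with all derivatives of polynomial growth. Then
\[
\Theta=\vartheta_0(X_1)+\int_0^1\vartheta_1(X_t)\,dt,\qquad\vartheta_0=\mathsf f_0[i\xi],\qquad\vartheta_1=\mathsf f_1[i\xi]+\tfrac12\mathsf K\mathsf K^\top\iuu .
\]
Let $\mathcal J_t$ be the Jacobian of the flow, and put
\[
\Pi_t=\mathcal J_t^{-1}V(X_t),\qquad A^n_t=r_n^{-1}\langle w,M^n\rangle_t .
\]
Nothing is assumed about the form of $M^n$.

\begin{theorem}\label{t4}
Suppose that $C^n-C^\infty$ and $\langle w,M^n\rangle$ are $O_\ell(r_n)$.
\begin{description}
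\item[(a)] Condition {\rm[A3]}$_\ell$ holds.
\item[(b)] Suppose also that {\rm[A1]}$_\ell$ holds and that $(M_n,\us_n,A^n)$ converges $\F$-stably to $(M_\infty,\us,A)$, with $A^n$ regarded as an element of the space of continuous paths. Then
\[
\Phi_n(\xi)\to E\big[e^{i\xi\cdot(M_\infty+W_\infty,F_\infty)}(\us+\os)\big],
\]
where, with $b_t=\Pi_tA_t-\int_0^t(d\Pi)A$,
\[
\os=\nabla\vartheta_0(X_1)\mathcal J_1b_1[iu]+\int_0^1\nabla\vartheta_1(X_t)\mathcal J_tb_t[iu]\,dt .
\]
\end{description}
\end{theorem}

\begin{proof}
We use the standard facts \cite[Chapter 2]{N} that $D_tX_\tau=\mathcal J_\tau\Pi_t$ for $t\le\tau$, and that $X_\tau$, $\mathcal J_\tau^{\pm1}$ and their derivatives $D_t$ are bounded in every $\D_k$. Put
\[
b^n_t=\int_0^t\Pi\,dA^n=\Pi_tA^n_t-\int_0^t(d\Pi)A^n .
\]
The process $\Pi$ is an It\^o process whose coefficients are bounded in every $\D_k$, and $A^n$ is adapted. The Burkholder--Davis--Gundy inequality, applied to the last integral and to its Malliavin derivatives, shows that $b^n$ is $O_\ell(1)$. For $U=\phi(X_\tau)$,
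\begin{equation}\label{sharp}
U^\sharp_t=r_n\nabla\phi(X_\tau)\mathcal J_\tau\,b^n_{t\wedge\tau},\qquad U^\flat_t=r_n1_{\{t\le\tau\}}D_t\big(\nabla\phi(X_\tau)\mathcal J_\tau\big)\,b^n_t .
\end{equation}
These formulas and their integrals over $\tau$ give (a).

In (b) the integrator $\Pi$ does not depend on $n$. By the convergence theorem for stochastic integrals \cite[Theorem 2.2]{KP}, $b^n$ converges stably to $b$, jointly with the other variables. So $\os_n\to\os$ by \eqref{sharp}, and the first term of \eqref{Phi} converges because all moments are bounded.

By \eqref{sharp}, the second term of \eqref{Phi} equals $E\int_0^1h_t\cdot H^n_t\,dt$, where
\[
H^n_t=e^{iu\cdot M^n_t}\,H_t\,b^n_t[iu]
\]
and $H$ is a matrix process, independent of $n$, that is bounded in $\D_0$. Both $M^n$ and $b^n$ are tight in the uniform topology, so $H^n$ is tight in $L^2([0,1])$. The $L^2$-norm of $h$ is bounded in $\D_0$, and its primitive tends to $0$ uniformly in probability. A compact subset of $L^2([0,1])$ is uniformly approximated by step functions on one grid. Hence $\int_0^1h\cdot H^n\,dt\to0$ in probability, and in $L^1$ by the moment bounds.
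\end{proof}

\begin{remark}
For the quadratic form in Section 8 of \cite{Y13}, we have $\theta^n_t=2\sqrt n\,a(X_{t_{j-1}})(w_t-w_{t_{j-1}})$ on $(t_{j-1},t_j]$, $t_j=j/n$, and $K=\sqrt2\,a(X)$. At the grid points, $\langle w,M^n\rangle$ and $C^n-C^\infty$ are $n^{-1/2}$ times It\^o integrals with integrands bounded in every $\D_k$, up to $O(1/n)$. Their oscillation within one interval is $O(1/n)$. Thus Theorem \ref{t4}(a) applies for every $\ell$. For $s>2$, the ellipticity and H\"ormander conditions imposed there are not needed.
\end{remark}

\section{Discretization at hitting times}

Let $w$ be one-dimensional with $w_0=0$, and write $r=r_n$. Put $\tau_0=0$ and
\[
\tau_{j+1}=\inf\{t>\tau_j:|w_t-w_{\tau_j}|=r\}.
\]
Let $\tau(t)$ be the last of these times not exceeding $t$. For smooth $\phi$, $\mathsf f_0$, $\mathsf f_1$ with all derivatives of polynomial growth, consider
\[
Z_n=r^{-1}\int_0^1\big\{\phi(w_t)-\phi(w_{\tau(t)})\big\}dw_t,\qquad F_n=F_\infty=\mathsf f_0(w_1)+\int_0^1\mathsf f_1(w_t)\,dt .
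\]
The first-order theory is due to Fukasawa \cite{F11}. Write $a_t=\phi'(w_t)$ and $a'_t=\phi''(w_t)$, and put
\[
C_\infty=\frac16\int_0^1a_t^2\,dt,\qquad W_\infty=0,\qquad\bar A_t=\frac16\Big(\int_0^ta\,dw+\int_0^ta'\,dt'\Big).
\]

\begin{theorem}\label{t5}
For every $s>2$ and $\gamma\ge0$, the expansion \eqref{main} holds with $\hat\nu=E[e^\Theta\sigma]$, where
\[
\sigma=\frac{(iu)^3}{180}\int_0^1a_t^3\,dt-\frac{iu}{12}\int_0^1a'_t\,dw_t+iu\,\bar A_1\mathsf f_0'(w_1)[iv]+iu\int_0^1\bar A_t\Big\{\frac{a_ta'_t}6(iu)^2+\mathsf f_1'(w_t)[iv]\Big\}dt .
\]
\end{theorem}

\begin{proof}
Put $y_t=(w_t-w_{\tau(t)})/r\in(-1,1)$. By Taylor's formula, $Z_n=M_n+rN_n$ with $\theta^n_t=a_ty_t$ and $N_n=-\frac12\int_0^1a'y^2dw+O(r)$ in $\D_0$.

For a polynomial $\varphi$, let $\bar\varphi=\int_{-1}^1\varphi(y)(1-|y|)dy$. There is a polynomial $\mathsf P$ with $\frac12\mathsf P''=\varphi-\bar\varphi$ that vanishes at $-1$, $0$ and $1$, because
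\[
\mathsf P(1)+\mathsf P(-1)-2\mathsf P(0)=\int_{-1}^1\mathsf P''(y)(1-|y|)dy=0 .
\]
The process $\mathsf P(y_t)$ is then continuous. For smooth $U$ with derivatives of polynomial growth, It\^o's formula for $r^2U(w_t)\mathsf P(y_t)$ gives
\begin{equation}\label{avg}
\int_0^tU(w)\{\varphi(y)-\bar\varphi\}dt'=-r\int_0^tU(w)\mathsf P'(y)\,dw-r\int_0^tU'(w)\mathsf P'(y)\,dt'+O_0(r^2).
\end{equation}
We have $\overline{y^2}=1/6$ and $\overline{y^4}=1/15$, and odd polynomials have mean zero. For $\varphi=y$ we get $\mathsf P'=y^2-1/3$. For $\varphi=y^2$ we get $\mathsf P'=(2y^3-y)/3$.

Thus the hypotheses of Theorem \ref{t4}(a) hold with $\ell=0$ and $K=a/\sqrt6$. Applying \eqref{avg} once more to the time integrals, we find, up to errors of order $r$,
\begin{gather*}
\mathring C_n=-\frac13\int_0^1a^2(2y^3-y)\,dw,\qquad A^n_t=\bar A_t-\int_0^ta\,\big(y^2-\tfrac16\big)dw,\\
N_n=-\frac1{12}\int_0^1a'\,dw-\frac12\int_0^1a'\big(y^2-\tfrac16\big)dw .
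\end{gather*}

By \eqref{avg}, the martingales $\int U(w)\{\varphi(y)-\bar\varphi\}dw$ have convergent mutual brackets, and their brackets with $w$ tend to $0$. By Jacod's theorem \cite{J}, they converge stably to a process which, given $\F$, is a centered Gaussian martingale with the limiting brackets as covariances.

The limits corresponding to even $\varphi$ are conditionally uncorrelated with $M_\infty$, hence conditionally independent of it. The conditional covariance of $\mathring C_\infty$ and $M_\infty$ is
\[
-\frac13\Big(\frac2{15}-\frac16\Big)\int_0^1a_t^3dt=\frac1{90}\int_0^1a_t^3dt .
\]
Apply Theorem \ref{t4}(b) with $X=w$, so that $b=A$, and take the conditional expectation given $\F$. This gives $\Phi_n\to E[e^\Theta\sigma]$. Theorem \ref{t2} with $\ell=0$ completes the proof.
\end{proof}

\begin{remark}
An expansion in total variation is impossible here in general. For $\phi(x)=x$, It\^o's formula gives
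\[
2rZ_n+1=r^2\big(\#\{j\ge1:\tau_j\le1\}+y_1^2\big),\qquad y_1\in r^{-1}w_1+\mathbb Z .
\]
So the law of $(Z_n,w_1)$ is carried by countably many curves, although the limit law is a nondegenerate normal distribution. In particular, this example is outside the scope of \cite{Y13}.
\end{remark}

\end{document}
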